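\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Implementation In Rotation Programs And In Myopic Stable Sets:
A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give necessary and sufficient conditions for an arbitrary social
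choice rule on a finite set of outcomes to be implementable by a rights
structure in rotation programs. We do the same for implementation in myopic
stable sets. The rule need not be efficient or multi-valued, and the
preference domain is arbitrary. Deciding implementability is NP-complete for
the first notion and coNP-complete for the second.
\end{abstract}

\tableofcontents

\section{Introduction}

The nurses of a hospital ward must staff a night shift that none of them
wants. The usual remedy is a roster under which everybody moves one shift
along each week. Such a roster is seldom Pareto efficient week by week, since
two nurses may well prefer to swap their day shifts. And if one nurse turns
out to like working nights, the ward may want no rotation at all. A theory of
rotation should therefore cover goals that are inefficient, as well as goals
that sometimes select a single outcome.

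\citet{KLS21}, henceforth KLS, formulate rotation as an implementation
problem; see also the published version, \citet{KLS24}. A planner designs a
\emph{rights structure}, which says who may replace one state by another, and
agents use their rights whenever they gain immediately. The states that recur
form the \emph{myopic stable set} (MSS). A social choice rule (SCR) is
implemented in MSS if the recurrent outcomes are those it selects. It is
implemented in \emph{rotation programs} if, in addition, play runs through all
of these outcomes in a fixed circular order.

KLS work with efficient rules, on domains where society is never unanimously
indifferent between two outcomes. For implementation in MSS they give a
condition, \emph{indirect monotonicity}, that is sufficient but not necessary
(their Theorem~1). For rotation programs they show that \emph{rotation
monotonicity} is necessary, and that it is sufficient together with a further
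requirement, \emph{Property~M} (their Theorems~2 and~3). This yields a
characterization for efficient rules that select at least two outcomes at
every profile (their Corollary~3).

In this paper, we solve both problems for all rules and all domains. In both
cases efficiency is replaced by a necessary condition, \emph{reachability},
which identifies the outcomes that the planner can safely use.

Theorem~\ref{th:mss} shows that a rule is implementable in MSS if and only if
it satisfies reachability and \emph{nested monotonicity}. The latter condition
is recursive. If play could get caught among unwanted outcomes, the planner
can offer a smaller set of states in which it settles instead. She must then
make sure that this smaller set does no harm at other profiles, and so on.

Theorem~\ref{th:rot}, our main result, shows that a rule is implementable in
rotation programs if and only if it satisfies reachability and
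\emph{Hamiltonian monotonicity}. The core of this condition is that an
explicit directed graph on the selected outcomes has a Hamiltonian cycle.
Property~M is not necessary, even for efficient rules. The reason is that
rights held by coalitions enlarge the class of rules implementable in rotation
programs, although they add nothing to implementation in MSS.

Section~\ref{sec:jobs} applies the main result to job rotation.
Section~\ref{sec:disc} shows that neither characterization can be replaced by
a condition that is checkable in polynomial time, unless $\mathrm P=\mathrm{NP}$.
It also shows that implementation in MSS may require exponentially many
states. The Appendix contains the proofs.

\subsection*{Related Literature}

The closest work is KLS. The two notions of implementation are theirs. So is
the device of attaching one block of states per profile to a set of freely
accessible outcomes, which we iterate. Implementation via rights structures is
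due to \citet{KY18}, who also study convergence to equilibrium states, and the
MSS is due to \citet{DHSS19}. The role of coalitions under the core is
examined by \citet{KLV20}. Other set-valued solutions are treated by
\citet{KLV21} and \citet{KLS22}, and better-response dynamics in game forms by
\citet{CS11}.

Several of our tools have antecedents elsewhere. Finding the usable outcomes
by successive deletion follows \citet{Sjo91}. The first part of Hamiltonian
monotonicity is a relative of the set-monotonicity of \citet{MR12}. The
recursion in nested monotonicity resembles the analysis of games on graphs by
\citet{Zie98}, and its complexity parallels that of the pairs conditions
studied by \citet{EJ99}. No theorem from these four papers is used below.

\section{The Setup}

Let $N$ be a finite nonempty set of agents and $Z$ a finite nonempty set of
outcomes. A \emph{coalition} is a nonempty subset of $N$. A \emph{profile}
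$R=(R_i)_{i\in N}$ lists complete and transitive relations on $Z$, with strict
parts $P_i$ and indifference parts $I_i$. We write
$L_i(x,R)=\{y\in Z\mid xR_iy\}$. The \emph{domain} $\cR$ is any nonempty set
of profiles. An SCR $F$ assigns a nonempty set $F(R)\subseteq Z$ to each
$R\in\cR$, and $Gr(F)=\{(x,R)\mid R\in\cR,\ x\in F(R)\}$. The rule is
\emph{efficient} if there are no $(x,R)\in Gr(F)$ and $y\in Z$ with $yR_ix$
for all $i$ and $yP_ix$ for some $i$. KLS assume that $F$ is efficient and
that, at every profile,
\begin{equation}\label{eq:dom}
xI_iy\text{ for all }i\in N\quad\Longrightarrow\quad x=y.
\end{equation}
We assume neither.

A \emph{rights structure} $\Gamma=(S,h,\gamma)$ consists of a nonempty set $S$
of states, an outcome function $h:S\to Z$ and, for all distinct $s,t\in S$, a
possibly empty family $\gamma(s,t)$ of coalitions that may replace $s$ by $t$.
It is \emph{finite} if $S$ is finite, and \emph{individual-based} if all these
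coalitions are singletons.

There is a \emph{move} from $s$ to $t$ at $R$ if some $K\in\gamma(s,t)$
satisfies $h(t)P_ih(s)$ for all $i\in K$. State $s$ \emph{reaches} $t$ at $R$
if a finite, possibly empty, sequence of moves leads from $s$ to $t$. A set of
states is \emph{closed} at $R$ if no move leaves it. It is \emph{absorbing} if
it is nonempty and closed and each of its states reaches every other.

\section{Implementation In Myopic Stable Set}

\begin{definition}[\emph{Myopic Stable Set}]
An MSS of $(\Gamma,R)$ is an inclusion-minimal set among the sets that are
closed at $R$ and are reached at $R$ from every state.\footnote{KLS and
\citet{DHSS19} equip $S$ with a metric. The metric plays no role when $S$ is
finite, and all the structures that we construct are finite. Our necessity
results also cover infinite $S$, with the MSS reached in finitely many moves
rather than in the limit.}
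\end{definition}

The following fact is standard when $S$ is finite.

\begin{lemma}\label{lem:abs}
An MSS exists if and only if every state reaches an absorbing set, as is
always the case when $S$ is finite. The MSS is then the union of the absorbing
sets, and every nonempty closed set contains an absorbing set.
\end{lemma}

\begin{definition}[\emph{Implementation in MSS}]
$\Gamma$ implements $F$ in MSS if, at every $R\in\cR$, the MSS exists and its
set of outcomes is $F(R)$.
\end{definition}

\subsection{Reachability}

A \emph{chain} at $R$ is a sequence of outcomes $y_0,\dots,y_k$, with
$k\ge0$, in which each term is strictly preferred to the preceding one by some
agent. Call $V\subseteq Z$ \emph{viable} if, for every $R\in\cR$ and $y\in V$,
some chain at $R$ lies in $V$, starts at $y$ and ends in $F(R)$. A union of
viable sets is viable. Hence there is a largest viable set, possibly empty,
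which we denote by $Y$ throughout.

To compute $Y$, start from $V=Z$. As long as some pair $(y,R)$ violates the
definition, delete $y$ from $V$. No element of a viable set is ever deleted,
so the procedure stops at $Y$.

\begin{definition}[\emph{Reachability}]
$F$ satisfies \emph{reachability} if $F(R)\subseteq Y$ for all $R\in\cR$.
\end{definition}

If $F$ is efficient and \eqref{eq:dom} holds, then for all $x\in F(R)$ and
$y\ne x$ some agent strictly prefers $x$ to $y$. Thus $Y=Z$, and reachability
holds automatically in the setting of KLS.

\subsection{Nested Monotonicity}

An \emph{exit from} $z$ is a triple $(i,z,y)\in N\times Z\times Z$. It stands
for a right of agent $i$ to abandon the current block of states, where the
outcome is $z$, for an outside state with outcome $y$. For a profile $R$ and
$X\subseteq Z$, let
\[
\cE(R,X)=\{(i,z,y)\mid y\in L_i(z,R)\cap X\}.
\]
These are the exits into $X$ that nobody would use at $R$. A \emph{position}
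is a pair $(X,E)$, where $X\subseteq Z$ and $E$ is a set of exits.

\begin{definition}[\emph{Trap}]
A nonempty set $W\subseteq X$ is a \emph{trap} of $(X,E)$ at $R'$ if, for all
$z\in W$ and $i\in N$,
\[
y\in X\setminus W\ \text{ or }\ (i,z,y)\in E
\quad\Longrightarrow\quad y\in L_i(z,R').
\]
\end{definition}

In a trap, nobody wishes to use an exit or to move to the rest of $X$.

\begin{definition}[\emph{Sustainable Position}]\label{def:sus}
Fix $(x,R)\in Gr(F)$. A position $(X,E)$ is \emph{sustainable} for $(x,R)$ if
$X\neq\emptyset$ and:
\begin{itemize}
\item[(a)] every trap of $(X,E)$ at $R$ contains $x$;
\item[(b)] for every $R'\in\cR$ and every trap $W$ of $(X,E)$ at $R'$ with
$W\not\subseteq F(R')$, there is $X'\subseteq W\cap F(R')$ such that
$(X',E\cup\cE(R',X))$ is sustainable for $(x,R)$.
\end{itemize}
\end{definition}

In (b) the set $X'$ is a proper subset of $X$, so this is a definition by
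recursion on $\#X$. Part (a) makes $x$ recur at $R$. In part (b), the set $X'$
is a refuge in which play settles at $R'$. The planner gives this refuge every
exit back to $X$ that is not used at $R'$.

\begin{definition}[\emph{Nested Monotonicity}]
$F$ satisfies \emph{nested monotonicity} if, for every $(x,R)\in Gr(F)$, there
is $X\subseteq F(R)$ such that $(X,\cE(R,Y))$ is sustainable for $(x,R)$.
\end{definition}

\begin{theorem}\label{th:mss}
For any SCR $F$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $F$ is implementable in MSS.
\item[(ii)] $F$ is implementable in MSS by a finite individual-based rights
structure.
\item[(iii)] $F$ satisfies reachability and nested monotonicity.
\end{itemize}
\end{theorem}

\subsection{Connections To Earlier Conditions And Notions}

The known sufficient conditions are cases in which the recursion is never
used. Let $F$ be efficient and let \eqref{eq:dom} hold, so that $Y=Z$. If $F$
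is Maskin monotonic, one can take $X=\{x\}$.

Indirect monotonicity says that from each $z\in F(R)\setminus F(R')$ some
chain at $R'$ leads, inside $F(R)$, to an outcome $z'$ with
$L_i(z',R)\not\subseteq L_i(z',R')$ for some $i$. Under this condition one can
take $X=F(R)$. Indeed, a trap at $R'$ that contained $z$ would contain $z'$,
which is impossible, so (b) is vacuous. Part (a) holds because, by efficiency
and \eqref{eq:dom}, the only trap at $R$ is $F(R)$. This recovers Theorem~1 of
KLS. The next example uses one step of the recursion.

\begin{example}
There are two agents and three outcomes. Rankings are listed best first.
\[
\begin{array}{c|cc|c}
 &\text{agent 1}&\text{agent 2}&F\\\hline
R & x,y,z & z,y,x & \{x,y,z\}\\
R'& x,y,z & y,x,z & \{y\}
\end{array}
\]
The only trap of $(Z,\cE(R,Z))$ at $R$ is $Z$, and its only trap at $R'$ is
$\{x,y\}$. Since $x\notin F(R')$, indirect monotonicity fails. However,
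$X'=\{y\}$ meets requirement (b). The new exit $(2,y,z)$ is used at $R$, so
$\{y\}$ is a trap only at $R'$. For the same reason, $(\{y\},\cE(R',Z))$ is
sustainable for $(y,R')$. Hence $F$ is implementable in MSS.
\end{example}

When $S$ is finite, a generalized stable set consists of exactly one state
from each absorbing set \citep{IKO05}. The union of the generalized stable
sets, the union of the absorbing sets and the MSS therefore coincide. KLS
define implementation in the first two solutions through these unions, which
gives the following consequence of Theorem~\ref{th:mss}.

\begin{corollary}
Reachability and nested monotonicity are together necessary and sufficient for
implementation in absorbing sets, and for implementation in generalized stable
sets, by a finite rights structure.
\end{corollary}

\section{Rotation Programs}

\subsection{Implementation In Rotation Programs}

\begin{definition}[\emph{Rotation Program}]
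A \emph{rotation program} at $R$ is either a single state from which there is
no move, or a set of $m\ge2$ states $s_1,\dots,s_m$ with distinct outcomes
such that from each $s_k$ there is a move to $s_{k+1}$ (indices modulo $m$)
and to no other state.\footnote{This is the definition used in the proofs of
KLS. In their displayed definition, the preference in condition (iii) is
printed in the opposite direction.}
\end{definition}

\begin{definition}[\emph{Implementation in Rotation Programs}]
$\Gamma$ implements $F$ in rotation programs if it implements $F$ in MSS and,
at every $R\in\cR$, the MSS is partitioned into rotation programs, each with
set of outcomes $F(R)$.
\end{definition}

Rotation programs are absorbing sets. By Lemma~\ref{lem:abs}, the definition
thus asks that every state reach an absorbing set, and that every absorbing
set be a rotation program with outcomes $F(R)$. Unlike in
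Theorem~\ref{th:mss}, coalitions now matter.

\begin{example}\label{ex:coal}
Let $Z=\{x,y\}$ and $N=\{1,2,3\}$. Consider the following efficient rule,
whose domain satisfies \eqref{eq:dom}.
\[
\begin{array}{c|ccc|c}
 &\text{agent 1}&\text{agent 2}&\text{agent 3}&F\\\hline
R  & y\succ x & y\succ x & x\succ y & \{x,y\}\\
R' & y\succ x & y\sim x  & x\succ y & \{x\}\\
R''& y\sim x  & y\succ x & x\succ y & \{x\}
\end{array}
\]
It is implemented in rotation programs by $S=Z$, $\gamma(x,y)=\{\{1,2\}\}$ and
$\gamma(y,x)=\{\{3\}\}$. Yet it violates Property~M. No lower contour set
loses an element from $R$ to $R'$, and in that case Property~M demands that
nobody strictly prefer $y$ to $x$ at $R'$.

No individual-based structure implements this rule in rotation programs. In a
rotation program at $R$, the move from $x$ to $y$ would be made by agent 1 or
by agent 2. The same two states would then be absorbing at $R'$ or at $R''$,
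respectively.
\end{example}

\subsection{Characterization Results}

For $(x,R)\in Gr(F)$, define
\begin{align*}
\cM(x,R)&=\{R'\in\cR\mid L_i(x,R)\cap Y\subseteq L_i(x,R')
\text{ for all }i\in N\},\\
\cM(R)&=\textstyle\bigcap_{z\in F(R)}\cM(z,R).
\end{align*}
Thus $\cM(x,R)$ consists of the profiles at which $x$ has not fallen against
any usable outcome. Let $K(x,y,R)=\{i\in N\mid yP_ix\}$ be the set of agents
who support a change from $x$ to $y$ at $R$.

\begin{definition}[\emph{Rotation Graph}]
Let $\#F(R)\ge2$. The \emph{rotation graph} $G(R)$ has vertex set $F(R)$. It
has an arc from $x$ to $y\ne x$ if every $R'\in\cM(x,R)$ with $F(R')\ne\{x\}$
satisfies:
\begin{itemize}
\item[(A1)] $K(x,y,R')\ne\emptyset$;
\item[(A2)] $K(x,y,R')\not\subseteq K(x,y,R'')$ for all $R''\in\cM(R)$ with
$F(R'')=\{x\}$.
\end{itemize}
\end{definition}

At a profile such as $R'$, play can neither leave the rotation at $x$ nor stop
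there. Some coalition must therefore carry it on to $y$, which is (A1). At a
profile such as $R''$, play cannot leave the rotation anywhere and has to stop
at $x$. That coalition must then be unwilling to move, which is (A2).

Recall that a \emph{Hamiltonian cycle} is a directed cycle that visits each
vertex exactly once. On two vertices, it consists of the two opposite arcs.

\begin{definition}[\emph{Hamiltonian Monotonicity}]
$F$ satisfies \emph{Hamiltonian monotonicity} if, for all $R\in\cR$:
\begin{itemize}
\item[(H1)] for every $R'\in\cM(R)$, either $F(R')=F(R)$ or $F(R')=\{x\}$ for
some $x\in F(R)$;
\item[(H2)] if $\#F(R)\ge2$, then $G(R)$ has a Hamiltonian cycle.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:rot}
An SCR $F$ is implementable in rotation programs if and only if it satisfies
reachability and Hamiltonian monotonicity. In that case, a rights structure
with at most $\#Z+\#Gr(F)$ states implements it.
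\end{theorem}

In Example~\ref{ex:coal}, the arc from $x$ to $y$ is present because $\{1,2\}$
is contained in neither $\{1\}$ nor $\{2\}$. Such cases require a strict
preference to turn into an indifference. Say that $\cR$ has \emph{fixed
indifferences} if each $I_i$ is the same at all profiles. This covers linear
orderings, as well as assignment and matching problems in which each agent
ranks her own assignments strictly and cares about nothing else.

\begin{corollary}\label{cor:fixed}
Let $\cR$ have fixed indifferences. Then $F$ is implementable in rotation
programs if and only if it satisfies reachability and, for all $R\in\cR$:
\begin{itemize}
\item[(i)] $F(R')=F(R)$ for all $R'\in\cM(R)$;
\item[(ii)] if $\#F(R)\ge2$, the graph on $F(R)$ defined by \textup{(A1)}
alone has a Hamiltonian cycle.
\end{itemize}
In that case, the rights structure can be chosen finite and individual-based.
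\end{corollary}

\section{Assignment Problems}\label{sec:jobs}

Let there be $n\ge2$ agents and $n$ jobs, and let $Z$ be the set of one-to-one
assignments. Each agent ranks the jobs strictly and cares only about her own
job. Fix a job $j^*$, and let $\cR$ be any domain in which, at each profile,
$j^*$ is everybody's best job or everybody's worst job. Call $F$
\emph{balanced} if, at each $R$, no agent holds $j^*$ in more than half of the
assignments in $F(R)$.

For a common best job, KLS show that the Pareto rule is balanced and
implementable (their Lemma~8 and Theorem~4). We can now treat every balanced
rule.

\begin{corollary}\label{cor:jobs}
A balanced rule $F$, efficient or not, is implementable in rotation programs
if and only if $F(R')=F(R)$ whenever $L_i(x,R)\subseteq L_i(x,R')$ for all
$x\in F(R)$ and all $i\in N$.
\end{corollary}

For instance, the rule that always selects the $n$ cyclic shifts of a given
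assignment is implementable. This is the roster of the Introduction.

\section{Discussion}\label{sec:disc}

\subsection{Can The Conditions Be Simplified?}

Maskin monotonicity and indirect monotonicity compare two profiles at a time,
and they can be checked in polynomial time. Our conditions are more involved.
The next result shows that this is due to the problems themselves. The input
is a table that lists the profiles and the values of $F$.

\begin{theorem}\label{th:cx}
\begin{itemize}
\item[(i)] Deciding implementability in rotation programs is NP-complete.
\item[(ii)] Deciding implementability in MSS is coNP-complete.
\end{itemize}
Both statements remain true for two agents, linear orderings and efficient
rules. In \textup{(i)}, one may also require $\#F(R)\ge2$ for all $R$.
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, implementability in MSS
cannot be characterized by the existence of polynomially many sets or
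orderings of outcomes with a property checkable in polynomial time. The
following bounds need no conjecture from complexity theory.

\begin{theorem}\label{th:size}
\begin{itemize}
\item[(i)] $F$ is implementable in MSS if and only if its restriction to every
set of at most $\#Z+1$ profiles is. No constant can replace $\#Z+1$.
\item[(ii)] If $F$ is implementable in MSS, then $\#Z\cdot2^{\#\cR}$ states
suffice. For each $n\ge1$, some efficient rule with two agents, $6n+3$
outcomes and $4n+1$ profiles of linear orderings is implementable in MSS, but
not with fewer than $2^n$ states.
\end{itemize}
\end{theorem}

\subsection{Concluding Remarks}

We have characterized both notions of implementation without assumptions on
the rule or the domain. Although one notion refines the other, they call for
different designs. Rotation programs need few states, but they may need
coalitions. Myopic stable sets never need coalitions, but they may need
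exponentially many states. We have not treated infinite sets of outcomes, or
infinite state spaces in which play approaches the MSS only in the limit.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\subsection*{Proofs}

\pf{Lemma~\ref{lem:abs}}
Let $T$ be the union of the absorbing sets. A closed set that is reached from
every state meets each absorbing set, and so it contains $T$. Hence $T$ is the
unique MSS if every state reaches it.

Conversely, let $M$ be an MSS and suppose that $s\in M\setminus T$. Then $s$
reaches some $t$ that does not reach $s$. The states of $M$ that do not reach
$s$ form a closed proper subset of $M$. This subset contains $t$, so it is
reached from every state of $M$, and hence from every state. This contradicts
minimality. Thus $M=T$, and every state reaches an absorbing set. A nonempty
closed set contains every absorbing set that its states reach.

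Finally, if $S$ is finite, the set of states reached from a given state
contains a minimal nonempty closed set, and such a set is absorbing. \done

Both sufficiency proofs use the following \emph{hub construction}. Take a
nonempty $X\subseteq Z$ and finitely many rights structures $\Delta_b$, called
\emph{blocks}. Each block has its outcomes in $X$ and is labeled by a profile
$R^b$. The new state space is the disjoint union of the blocks and of $X$,
called the \emph{hub}. A hub state $y$ has outcome $y$. The rights are as
follows.

\step{RULE 1:} The rights inside each block are retained.

\step{RULE 2:} $\{i\}\in\gamma(s,y)$ if $s$ is in $\Delta_b$, $y$ is in the
hub and $y\in L_i(h(s),R^b)$.

\step{RULE 3:} $\{i\}\in\gamma(y,s)$ for every agent $i$, every hub state $y$
and every state $s\ne y$.

\step{RULE 4:} There are no other rights.
\medskip

Call a set $A$ of states \emph{$E$-quiet} at $R'$ if $y\in L_i(z,R')$ for all
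$(i,z,y)\in E$ with $z\in h(A)$.

\begin{lemma}\label{lem:hub}
In the hub construction, each block $\Delta_b$ is closed at $R^b$. Moreover,
let $A$ be absorbing at $R'$.
\begin{itemize}
\item[(i)] If $A$ contains no hub state, then it is an absorbing set of a
single block $\Delta_b$ at $R'$, and it is $\cE(R^b,X)$-quiet at $R'$.
\item[(ii)] If $A$ contains a hub state, then
$X\setminus h(A)\subseteq L_i(z,R')$ for all $z\in h(A)$ and $i\in N$. If, in
addition, some block labeled $R'$ has an outcome in $h(A)$, then $\#A=1$.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{lem:hub}}
A block can be left only through Rule 2. This gives the first claim and (i).

For (ii), let $s\in A$ and take a sequence of moves from a hub state of $A$ to
$s$. By Rule 3, the outcomes along it form a sequence of moves in the hub. So
$A$ contains the hub state $h(s)$. The stated inclusion now follows from Rule
3, since $A$ is closed.

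Suppose that $\#A\ge2$ and that a state $t$ of a block labeled $R'$ has
outcome $w\in h(A)$. Some move inside $A$ enters the hub state $w$. Hence
$wP'_iz$ for some $i$ and some $z\in h(A)$. The hub state $z$ lies in $A$ and
has a move to $t$, so $t\in A$. But the block of $t$ is closed at $R'$, so $t$
does not reach the hub. This is a contradiction. \done

\pf{Theorem~\ref{th:mss}}
Clearly (ii) implies (i).

\step{(i) implies (iii).} Let $\Gamma$ implement $F$ in MSS. At each profile,
every state reaches the MSS, and the outcomes along the way form a chain. So
$h(S)$ is viable, and
\begin{equation}\label{eq:Y}
F(R)\subseteq h(S)\subseteq Y\qquad\text{for all }R\in\cR.
\end{equation}
This proves reachability.

Say that $E$ \emph{guards} $A\subseteq S$ if, whenever $s\in A$, $t\notin A$
and $K\in\gamma(s,t)$, some $i\in K$ satisfies $(i,h(s),h(t))\in E$. Fix
$(x,R)\in Gr(F)$ and an absorbing set $A_0$ at $R$ with $x\in h(A_0)$. Then
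$h(A_0)\subseteq F(R)$. Since $A_0$ is closed at $R$, \eqref{eq:Y} shows that
$\cE(R,Y)$ guards $A_0$. It therefore suffices to prove the following claim:
\emph{if $\emptyset\ne A\subseteq A_0$ and $E$ guards $A$, then $(h(A),E)$ is
sustainable for $(x,R)$.}

We use induction on $\#h(A)$. Let $W$ be a trap of $(h(A),E)$ at $R'$, and let
$A_W=\{s\in A\mid h(s)\in W\}$. At $R'$, no move from $A_W$ leaves $A$,
because $E$ guards $A$ and no exit in $E$ from an outcome of $W$ is
profitable. No move from $A_W$ enters $A\setminus A_W$, because nobody
strictly prefers an outcome of $h(A)\setminus W$ to one of $W$. So $A_W$ is
nonempty and closed at $R'$.

If $R'=R$, then $A_W=A_0$, because $A_0$ is absorbing. Hence $x\in W$, which
is (a).

If $W\not\subseteq F(R')$, take an absorbing set $A'\subseteq A_W$ at $R'$.
Then $h(A')\subseteq W\cap F(R')$, so $\#h(A')<\#h(A)$. Rights from $A'$ to
$S\setminus A$ are covered by $E$. If $s\in A'$, $t\in A\setminus A'$ and
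$K\in\gamma(s,t)$, then $h(t)\in L_i(h(s),R')$ for some $i\in K$, as $A'$ is
closed at $R'$. Thus $E\cup\cE(R',h(A))$ guards $A'$. By induction,
$X'=h(A')$ satisfies (b).

\step{(iii) implies (ii).} We first build the blocks.

\begin{lemma}\label{lem:block}
Let $(X,E)$ be sustainable for $(x,R)$. There is a finite individual-based
rights structure, with set of outcomes $X$, that has the following property.
If $A$ is absorbing and $E$-quiet at $R^*\in\cR$, then
$h(A)\subseteq F(R^*)$; if moreover $R^*=R$, then $x\in h(A)$.
\end{lemma}

\pf{Lemma~\ref{lem:block}}
We use induction on $\#X$. For each pair $(R',W)$ as in
Definition~\ref{def:sus}(b), choose a corresponding $X'$. The induction
hypothesis for $(X',E\cup\cE(R',X))$ provides a structure, which we label
$R'$. Apply the hub construction to $X$ and these blocks, if there are any.

Let $A$ be absorbing and $E$-quiet at $R^*$. Suppose that $A$ has no hub
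state. By Lemma~\ref{lem:hub}(i), it is an absorbing set of a block, labeled
$R'$ say, and it is $(E\cup\cE(R',X))$-quiet. The conclusion follows by
induction.

Suppose that $A$ has a hub state. By Lemma~\ref{lem:hub}(ii) and quietness,
$W=h(A)$ is a trap of $(X,E)$ at $R^*$. If $R^*=R$, then $x\in W$ by (a). If
$W\not\subseteq F(R^*)$, then the block chosen for $(R^*,W)$ has an outcome in
$W\cap F(R^*)$. So $\#W\ge2$, whereas Lemma~\ref{lem:hub}(ii) gives $\#A=1$.
Hence $W\subseteq F(R^*)$. \done

For each $(x,R)\in Gr(F)$, apply Lemma~\ref{lem:block} to the position given
by nested monotonicity. Call the result $\Delta_{x,R}$ and label it $R$. Its
outcomes lie in $F(R)\subseteq Y$. Let $\Gamma$ be the hub construction with
hub $Y$ and these blocks. It is finite and individual-based. Fix $R^*\in\cR$.

Let $x\in F(R^*)$. The block $\Delta_{x,R^*}$ is closed at $R^*$, so it
contains an absorbing set of $\Gamma$. By Lemmata~\ref{lem:hub}(i)
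and~\ref{lem:block}, this set has $x$ among its outcomes.

Conversely, let $A$ be absorbing at $R^*$. If $A$ has no hub state, the same
lemmata give $h(A)\subseteq F(R^*)$. Otherwise, by Lemma~\ref{lem:hub}(ii), no
chain at $R^*$ that lies in $Y$ leaves $h(A)$. Since $Y$ is viable, there is
$w\in h(A)\cap F(R^*)$. We have just seen that $w$ is an outcome of
$\Delta_{w,R^*}$. Hence $\#A=1$ and $h(A)=\{w\}\subseteq F(R^*)$. By
Lemma~\ref{lem:abs}, $\Gamma$ implements $F$ in MSS. \done

\pf{Theorem~\ref{th:rot}}

\step{Necessity.} Let $\Gamma$ implement $F$ in rotation programs. Then
\eqref{eq:Y} holds, and so does reachability. At any profile $R'$, every
nonempty closed set contains a rotation program with outcomes $F(R')$.

Fix $R$ and a rotation program $C=\{s_1,\dots,s_m\}$ at $R$. Write
$x_k=h(s_k)$, so that $F(R)=\{x_1,\dots,x_m\}$. If $R'\in\cM(x_k,R)$, then by
\eqref{eq:Y} every move from $s_k$ at $R'$ is also a move at $R$. It can
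therefore lead only to $s_{k+1}$, and there is no such move if $m=1$.

Let $R'\in\cM(R)$. Then $C$ is closed at $R'$ and contains a rotation program
$C'$ at $R'$. If $\#C'\ge2$, every state of $C'$ has a move, so $C'$ contains
$s_{k+1}$ whenever it contains $s_k$. Thus $C'$ is a singleton or equals $C$.
This proves (H1).

Let $m\ge2$. We show that $G(R)$ has an arc from $x_k$ to $x_{k+1}$ for each
$k$. Take $R'\in\cM(x_k,R)$ with $F(R')\ne\{x_k\}$. The set $\{s_k\}$ cannot
be closed at $R'$. So some coalition $K\in\gamma(s_k,s_{k+1})$ satisfies
$K\subseteq K(x_k,x_{k+1},R')$, which gives (A1). Now take $R''\in\cM(R)$ with
$F(R'')=\{x_k\}$. Then $C$ contains a rotation program at $R''$, and this
program must be $\{s_k\}$. Hence $K\not\subseteq K(x_k,x_{k+1},R'')$, which
gives (A2). This proves (H2).

\step{Sufficiency.} For each $R$, define a block $\Delta_R$, labeled $R$. Its
states are the pairs $(x,R)$ with $x\in F(R)$, and $h(x,R)=x$. If
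$\#F(R)\ge2$, fix a Hamiltonian cycle of $G(R)$, let $x^+$ be the successor of
$x$ on it, and set
\begin{equation}\label{eq:rights}
\gamma\big((x,R),(x^+,R)\big)
=\{K(x,x^+,R')\mid R'\in\cM(x,R),\ F(R')\ne\{x\}\}.
\end{equation}
These sets of agents are nonempty by (A1). The block has no other rights. Let
$\Gamma$ be the hub construction with hub $Y$ and these blocks, which is well
defined by reachability. It has $\#Y+\#Gr(F)$ states. Let $A$ be absorbing at
$R^*$. We must show that $A$ is a rotation program with outcomes $F(R^*)$.

\step{Case 1:} $A$ contains a hub state. By Lemma~\ref{lem:hub}(ii) and the
viability of $Y$, there is $w\in h(A)\cap F(R^*)$. Since $w$ is an outcome of
$\Delta_{R^*}$, the set $A$ consists of the hub state $w$ alone. If
$\#F(R^*)\ge2$, then (A1) with $R'=R=R^*$ shows that some agent strictly
prefers the successor of $w$ in $G(R^*)$ to $w$. Rule 3 would then give a move
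out of $A$. So $F(R^*)=\{w\}$, as required.

\step{Case 2:} $A$ contains no hub state. By Lemma~\ref{lem:hub}(i), $A$ lies
in one block $\Delta_R$, and $R^*\in\cM(x,R)$ for all $x\in h(A)$.

Suppose that $A=\{(x,R)\}$. If $\#F(R)=1$, then $F(R^*)=\{x\}$ by (H1). If
$\#F(R)\ge2$ and $F(R^*)\ne\{x\}$, then \eqref{eq:rights} lets the coalition
$K(x,x^+,R^*)$ move out of $A$, which is impossible. So again $F(R^*)=\{x\}$.

Suppose that $\#A\ge2$. Every state of $A$ has a move, and it can lead only to
its successor. So $A$ is the whole block, it is a rotation program at $R^*$,
and $R^*\in\cM(R)$. If $F(R^*)=\{x\}$ for some $x\in F(R)$, then (A2) with
$R''=R^*$ shows that no coalition in \eqref{eq:rights} is willing to move from
$(x,R)$. This is a contradiction. By (H1), $F(R^*)=F(R)=h(A)$. \done

\pf{Corollary~\ref{cor:fixed}}
Let $F$ be implementable. Theorem~\ref{th:rot} gives reachability and (ii).
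Let $R''\in\cM(R)$. For $x,y\in F(R)\subseteq Y$, the relation $xR_iy$ implies
$xR''_iy$. As indifferences are fixed, $R$ and $R''$ agree on $F(R)$. If
$\#F(R)\ge2$ and $F(R'')=\{x\}\subseteq F(R)$, then (A2) with $R'=R$ fails for
every $y$. So no arc leaves $x$, contrary to (H2). Hence (H1) gives (i).

Conversely, (i) implies (H1) and makes (A2) vacuous, so (ii) is (H2). In the
sufficiency proof, we may then replace the right-hand side of
\eqref{eq:rights} by the family of all singletons. The move required when
$A=\{(x,R)\}$ is made by any member of $K(x,x^+,R^*)$. When $\#A\ge2$, the
equality $F(R^*)=F(R)$ follows directly from (i). \done

\pf{Corollary~\ref{cor:jobs}}
If $x$ and $y$ give $j^*$ to different agents, then at every profile somebody
strictly prefers $y$ to $x$. By balancedness, the assignments in $F(R)$ do not
all give $j^*$ to the same agent. Hence $Y=Z$. Moreover, (A1) holds in both
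directions between any two assignments in $F(R)$ with different holders of
$j^*$. Each of the $m=\#F(R)$ assignments is thus joined to at least $m/2$
others. A simple graph with $m\ge3$ vertices and minimum degree at least $m/2$
has a Hamiltonian cycle \citep{Dir52}, and the case $m=2$ is immediate. So
condition (ii) of Corollary~\ref{cor:fixed} holds, and only condition (i)
remains. \done

\pf{Theorem~\ref{th:cx}}
We use the NP-completeness of the directed Hamiltonian cycle problem and of
the satisfiability of a set of clauses \citep{Kar72}.

\step{Step 1: Membership.} The set $Y$, reachability, (H1) and the graphs
$G(R)$ can all be computed or checked in polynomial time. By
Theorem~\ref{th:rot}, problem (i) is in NP. For problem (ii), we need short
certificates of failure. Fix $(x,R)\in Gr(F)$. In the next two lemmata,
sustainability refers to this pair.

\begin{lemma}\label{lem:mono}
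Let $(X,E)$ be sustainable.
\begin{itemize}
\item[(i)] If $E'$ contains every $(i,z,y)\in E$ with $z\in X$, then $(X,E')$
is sustainable.
\item[(ii)] For every trap $V$ of $(X,E)$ at any $R'\in\cR$, there is
$X'\subseteq V\cap F(R')$ such that $(X',E\cup\cE(R',X))$ is sustainable.
\end{itemize}
\end{lemma}

\pf{Lemma~\ref{lem:mono}}
Every trap of $(X,E')$ is a trap of $(X,E)$. So (i) follows by induction on
$\#X$, with the same sets $X'$ in (b).

Part (ii) is (b) unless $V\subseteq F(R')$. In that case, take $X'=V$ and
write $E'=E\cup\cE(R',X)$. Since $V$ is a trap at $R'$, the set $E'$ contains
$N\times V\times(X\setminus V)$. Hence every trap $W$ of $(V,E')$ at a profile
$R''$ is also a trap of $(X,E)$ at $R''$. This gives (a). If
$W\not\subseteq F(R'')$, it also gives $X''\subseteq W\cap F(R'')$ such that
$(X'',E\cup\cE(R'',X))$ is sustainable. By (i), $(X'',E'\cup\cE(R'',V))$ is
sustainable too. This gives (b). \done

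Call $(U,E)$ \emph{refutable} if $U=\emptyset$, or if it has a trap $W$ at
some $R'\in\cR$ such that $(U\setminus W,E)$ is refutable and one of the
following holds:
\begin{itemize}
\item[(r1)] $R'=R$ and $x\notin W$;
\item[(r2)] $W\not\subseteq F(R')$ and $(W\cap F(R'),E\cup\cE(R',U))$ is
refutable.
\end{itemize}
The sets to which this recursion passes have at most $\#U-1$ elements in
total. By induction, a refutation of $(U,E)$ therefore uses at most $\#U$
pairs $(W,R')$.

\begin{lemma}\label{lem:ref}
$(U,E)$ is refutable if and only if $(X,E)$ is sustainable for no
$X\subseteq U$.
\end{lemma}

\pf{Lemma~\ref{lem:ref}}
We use induction on $\#U$; the case $U=\emptyset$ is trivial. Suppose that no
$X\subseteq U$ gives a sustainable position. Then $(U,E)$ itself violates (a)
or (b) at some trap $W$. By induction, $(U\setminus W,E)$ is refutable, and
(r1) or (r2) holds, respectively.

Conversely, let $(W,R')$ begin a refutation, and suppose that $(X,E)$ is
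sustainable with $X\subseteq U$. By induction, $X\not\subseteq U\setminus W$.
So $X\cap W$ is a trap of $(X,E)$ at $R'$. Under (r1), this contradicts (a).
Under (r2), parts (ii) and (i) of Lemma~\ref{lem:mono} give
$X'\subseteq W\cap F(R')$ such that $(X',E\cup\cE(R',U))$ is sustainable. This
contradicts the induction hypothesis. \done

Thus $F$ fails to be implementable in MSS exactly when reachability fails, or
$(F(R),\cE(R,Y))$ is refutable for some $(x,R)\in Gr(F)$. A refutation can be
checked in polynomial time. So problem (ii) is in coNP.

\step{Step 2: A family of two-agent rules.} Let $X_0$ be a nonempty finite
linearly ordered set. For $B\subseteq X_0$, let $B^{\downarrow}$ list $B$ in
this order and let $B^{\uparrow}$ list it in reverse. A \emph{test} $j$ is a
pair $(B_j,F_j)$ with $\emptyset\ne F_j\subseteq B_j\subseteq X_0$. Given
finitely many tests, let $Z$ be the disjoint union of $X_0$, a finite set $D$
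and a point $e$. Here $D$ contains a distinct element $d_j$ for each test; it
contains nothing else unless stated otherwise, but spare elements do not
affect any argument. The domain consists of a profile $R^0$ and one profile
$R^j$ for each test. Rankings are listed best first, with $D$ in any fixed
order.
\[
\begin{array}{c|l|l|c}
 &\text{agent 1}&\text{agent 2}&F\\\hline
R^0& D,\ X_0^{\downarrow},\ e & X_0^{\uparrow},\ D,\ e & X_0\\[2pt]
R^j& D\setminus\{d_j\},\ B_j^{\downarrow},\ (X_0\setminus B_j)^{\downarrow},\ d_j,\ e
   & B_j^{\uparrow},\ (X_0\setminus B_j)^{\uparrow},\ D,\ e & F_j
\end{array}
\]
The agents rank $X_0$ in opposite ways at $R^0$, and $B_j$ in opposite ways at
$R^j$. Agent 2 puts these sets on top. So $F$ is efficient and $Y=Z$. For all
$z\in X_0$,
\begin{equation}\label{eq:gadget}
\cM(z,R^j)=\{R^j\},\qquad\text{and}\qquad
R^j\in\cM(z,R^0)\iff z\in B_j.
\end{equation}
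The first statement holds because agent 1 ranks $z$ above $d_j$ only at $R^j$.
For the second, no outcome overtakes an element of $B_j$ from $R^0$ to $R^j$.
If $z\notin B_j$, each element of $B_j$ overtakes $z$ for one of the two
agents.

\step{Step 3: Hardness of (i).} Take a loopless directed graph on $X_0$ in
which every vertex has an out-neighbor. For each vertex $v$, introduce a test
in which $B_v$ consists of $v$ and all its out-neighbors, and $F_v$ consists
of $v$ and one of them. Modify $R^v$ by moving $e$ to the place immediately
below $v$ in both rankings.

Each element of $F_v$ is still above $e$ for some agent, so $F$ remains
efficient. The first statement in \eqref{eq:gadget} is unaffected. At $R^v$,
each $z\in X_0\setminus\{v\}$ is below $e$ for some agent, while no outcome
has overtaken $v$. Hence $\cM(v,R^0)=\{R^0,R^v\}$ for every $v$.

It follows that $\cM(R)=\{R\}$ at every profile. So (H1) holds and (A2) is
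vacuous. Each $G(R^v)$ is a cycle on two vertices. For $y\in X_0$, we have
$K(v,y,R^v)\ne\emptyset$ exactly when $y\in B_v\setminus\{v\}$. Thus $G(R^0)$
is the given graph. By Theorem~\ref{th:rot}, $F$ is implementable in rotation
programs if and only if that graph has a Hamiltonian cycle.

\step{Step 4: Nested monotonicity for the rules of Step 2.} From now on, $e$
stays at the bottom. For $O\subseteq X_0$, let
$E_O=\cE(R^0,Z)\cup(N\times Z\times O)$. Given $x\in X_0$ and disjoint
$U,O\subseteq X_0$, call the pair $[U,O]$ \emph{good} for $x$ if $(U,E_O)$ is
sustainable for $(x,R^0)$. Say that test $j$ \emph{applies} to $[U,O]$ if
$B_j\cap O=\emptyset$ and $U\cap(B_j\setminus F_j)\ne\emptyset$.

\begin{lemma}\label{lem:good}
$[U,O]$ is good for $x$ if and only if $U\ne\emptyset$ and:
\begin{itemize}
\item[(a$'$)] $x\in U$ or $O\ne\emptyset$;
\item[(b$'$)] for every test $j$ that applies, there is a \emph{reply}
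$U'\subseteq U\cap F_j$ such that $[U',O\cup(U\setminus B_j)]$ is good for
$x$.
\end{itemize}
Moreover, $F$ is implementable in MSS if and only if, for every $x\in X_0$,
some pair $[U,\emptyset]$ is good for $x$.
\end{lemma}

\pf{Lemma~\ref{lem:good}}
Let $U\ne\emptyset$. At $R^0$, the agents rank $X_0$ in opposite ways. So the
only possible trap of $(U,E_O)$ at $R^0$ is $U$, and it is a trap exactly when
$O=\emptyset$. Hence (a) is (a$'$), and (b) is vacuous at $R^0$.

By \eqref{eq:gadget}, a trap at $R^j$ lies in $B_j$. At $R^j$, the agents rank
$B_j$ in opposite ways, and both put it above $X_0\setminus B_j$. So $W$ is a
trap at $R^j$ exactly when $W=U\cap B_j\ne\emptyset$ and
$B_j\cap O=\emptyset$. Since $R^0$ and $R^j$ agree on $B_j$, the sets
$E_O\cup\cE(R^j,U)$ and $E_{O\cup(U\setminus B_j)}$ contain the same exits
from outcomes in $B_j$. By Lemma~\ref{lem:mono}(i), (b) is (b$'$).

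Finally, for $z\in F_j$ the position $(\{z\},\cE(R^j,Z))$ is sustainable for
$(z,R^j)$, by \eqref{eq:gadget}. The last claim now follows from
Theorem~\ref{th:mss}. \done

\step{Step 5: Hardness of (ii).} Take variables $v_1,\dots,v_n$ and a nonempty
set $C$ of clauses, each of which is a possibly empty set of literals. The
literals $v_k$ and $\bar v_k$ have \emph{index} $k$. Let $\Lambda_{>k}$ and
$\Lambda_{\le k}$ be the sets of literals with index above $k$ and at most
$k$. Let $X_0$ consist of all literals and all clauses. There are two kinds of
tests:
\begin{itemize}
\item for each literal $\ell$, of index $k$ say, the \emph{literal test} with
$F_\ell=\Lambda_{>k}\cup C$ and $B_\ell=F_\ell\cup\{\ell\}$;
\item for each $c\in C$ and $\ell\in c$, the \emph{clause test} with
$F_{c,\ell}=\{\ell\}$ and $B_{c,\ell}=\{c,\ell\}$.
\end{itemize}
We show that $F$ is implementable in MSS if and only if $C$ is unsatisfiable.

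Suppose that some truth assignment satisfies $C$, and fix any $x\in X_0$. We
claim that $[U,O]$ is not good for $x$ if $O$ consists of false literals, each
of smaller index than every literal in $U$. Take a counterexample with $\#U$
minimal. There are three cases.
\begin{itemize}
\item $U$ contains a true literal. Let $\ell$ be the one of least index. Its
literal test applies, and $U\setminus B_\ell$ consists of false literals whose
index is at most that of $\ell$. So (b$'$) gives a smaller counterexample.
\item $U$ contains no true literal, but it contains a clause $c$. Choose a
true literal $\ell\in c$. The test $(c,\ell)$ applies, and
$U\cap F_{c,\ell}=\emptyset$. So (b$'$) fails.
\item $U$ consists of false literals. Let $\ell$ be one of greatest index. Its
literal test applies, and $U\cap F_\ell=\emptyset$. So (b$'$) fails.
\end{itemize}
This proves the claim. Taking $O=\emptyset$, we see that $F$ is not
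implementable.

Now suppose that $C$ is unsatisfiable. Let $0\le k\le n$, and let
$\sigma\subseteq\Lambda_{\le k}$ contain at most one literal of each index.
Let $C(\sigma)$ be the set of clauses disjoint from $\sigma$. It is nonempty,
since $C$ is unsatisfiable. We show, by downward induction on $k$, that
\[
[U,O]=[\Lambda_{>k}\cup C(\sigma),\ \Lambda_{\le k}\setminus\sigma]
\]
is good for every $x$. Condition (a$'$) holds, because $U=X_0$ if $k=0$ and
$O\ne\emptyset$ otherwise.

If the literal test of $\ell$ applies, then $\ell$ has an index $m>k$. The
reply $\Lambda_{>m}\cup C(\sigma\cup\{\ell\})$ gives the pair associated with
$m$ and $\sigma\cup\{\ell\}$, which is good by induction.

If the test $(c,\ell)$ applies, then $c\in C(\sigma)$ and $\ell\notin O$.
Hence $\ell\in\Lambda_{>k}$. Reply with $\{\ell\}$, and let
$O'=O\cup(U\setminus\{c,\ell\})$. Any clause $c'\in C(\sigma\cup\{\ell\})$
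differs from $c$, so it belongs to $O'$. The only test that could apply to
$[\{\ell\},O']$ is the literal test of $\ell$, and it does not, because
$c'\in B_\ell\cap O'$. So this pair is good.

For $k=0$, we obtain that $[X_0,\emptyset]$ is good for every $x$. Thus $F$ is
implementable. \done

\pf{Theorem~\ref{th:size}}

\step{Part (i).} A structure that implements $F$ implements all its
restrictions. Suppose that $F$ is not implementable. The deletion procedure
for $Y$ uses at most $\#Z-\#Y$ profiles. On any subdomain that contains them,
the largest viable set is again $Y$. If reachability fails at $R$, add $R$ to
these profiles. Otherwise, $(F(R),\cE(R,Y))$ is refutable for some $(x,R)$.
Add $R$ and the profiles used in a refutation, of which there are at most
$\#F(R)\le\#Y$. In either case, we obtain a restriction to at most $\#Z+1$
profiles that is not implementable.

For the second claim, apply Step 5 to the clauses $c_k=\{v_k\}$, for
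$k=1,\dots,n$. They are satisfiable, so the rule is not implementable. A
subdomain with fewer than $n$ profiles omits the profile of some test
$(c_k,v_k)$. Deleting this profile leaves the rule of Step 5 for the formula
in which $c_k$ is the empty clause, with one spare element in $D$. That
formula is unsatisfiable. So the restriction is implementable.

\step{Part (ii).} Let $\Gamma$ implement $F$ in MSS. Merge states that have
the same outcome and belong to the MSS at the same profiles. Give a coalition
a right between two classes if it has that right between some of their
members. At each $R$, the classes that make up the MSS of $\Gamma$ form a
closed set that is reached from every class. Any move inside this set comes
from a move inside an absorbing set of $\Gamma$, so its end reaches its start.
The set is therefore the union of the absorbing sets of the merged structure.
Hence the merged structure implements $F$, and it has at most
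$\#Z\cdot2^{\#\cR}$ states.

For the lower bound, use Step 2 with $X_0$ consisting of $2n$ literals and a
two-element set $C$. Take the $2n$ literal tests of Step 5. For each $c\in C$
and $m\le n$, add the test with $F_{c,m}=\{v_m,\bar v_m\}$ and
$B_{c,m}=F_{c,m}\cup\{c\}$. There are $6n+3$ outcomes and $4n+1$ profiles.

We first check that $[\Lambda_{>k}\cup C,O]$ is good for every $x$ whenever
$O\subseteq\Lambda_{\le k}$ contains a literal of each index up to $k$.
Condition (a$'$) holds as in Step 5, and we use downward induction on $k$.
Only tests with an index $m>k$ apply. To a literal test, reply with
$\Lambda_{>m}\cup C$. To the test $(c,m)$, reply with $\{v_m\}$. The other
element of $C$ then joins $O$, so no further test applies. By
Lemma~\ref{lem:good}, the rule is implementable.

Let $\Gamma$ implement it, and let $A_0$ be absorbing at $R^0$. Consider
$s\in A_0$ with $h(s)\in B_j$. By \eqref{eq:gadget}, a move from $s$ at $R^j$
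is a move at $R^0$. Its outcome thus lies in $X_0$, and hence in $B_j$. Since
$R^0$ and $R^j$ agree on $B_j$, we obtain the first of two facts.
\begin{itemize}
\item[($\alpha$)] The moves from $s$ at $R^j$ are exactly its moves at $R^0$
to states with outcomes in $B_j$.
\item[($\beta$)] If $h(s)$ is the unique element of $B_j\setminus F_j$, then
$s$ has a move at $R^0$ to a state with outcome in $F_j$.
\end{itemize}
Fact ($\beta$) follows from ($\alpha$), since $\{s\}$ cannot be absorbing at
$R^j$.

Applying ($\beta$) repeatedly to literal tests shows that $A_0$ contains a
state with outcome in $C$. Choose one literal $\ell_k$ of each index $k$. For
$k=1,\dots,n$, let $A_k$ be an absorbing set at $R^{\ell_k}$ that is reached,
at this profile, from a state of $A_{k-1}$ with outcome in $C$. The sets
$B_{\ell_k}$ decrease with $k$, so ($\alpha$) gives $A_k\subseteq A_{k-1}$.
Also, $h(A_k)\subseteq\Lambda_{>k}\cup C$. By ($\alpha$) and ($\beta$), $A_k$
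again contains a state with outcome in $C$, so the construction can continue.

Take $s\in A_n$ with $h(s)\in C$. For each $k$, we have $s\in A_k$ and
$\ell_k\notin h(A_k)$. By ($\alpha$), $s$ has no move at $R^0$ to a state with
outcome $\ell_k$. By ($\beta$) for the test $(h(s),k)$, it has a move at $R^0$
to a state whose outcome is the opposite literal. Thus $s$ determines
$(\ell_1,\dots,\ell_n)$, and $\Gamma$ has at least $2^n$ states. \done

\end{document}
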